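# A short proof of the second-order expansion of the Gigli–Mantegazza flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gang recently computed the second-order term of the Gigli–Mantegazza flow, with a uniform $O(t^3)$ remainder, and so determined how this flow departs from Ricci flow. That proof approximates the Wasserstein velocity potential by means of heat kernel asymptotics. We prove the same theorem from Bochner's formula and the maximum principle. The argument uses no heat kernel bounds or asymptotics, and no estimate on the velocity potential.

## 1. Introduction

Let $(M^n,g)$ be a closed connected Riemannian manifold, and let $P_t=e^{t\Delta}$ be its heat semigroup, with kernel $p_t$. Gigli and Mantegazza [GM] pull back the quadratic Wasserstein metric under $x\mapsto p_t(x,\cdot)\,d\mathrm{vol}$. The result is a Riemannian metric $\tilde g_t$, given for $t>0$ and $v\in T_xM$ by

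$$
\tilde g_t(v,v)=P_t(|\nabla\varphi|^2)(x),\qquad\text{where}\qquad
-\operatorname{div}\big(p_t(x,\cdot)\nabla\varphi\big)=\langle\nabla_xp_t(x,\cdot),v\rangle. \tag{1}
$$

The velocity potential $\varphi$ is smooth and unique up to a constant.

We use $\mathrm{Rm}(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Delta=\operatorname{tr}\nabla^2$. Symmetric 2-tensors are identified with self-adjoint endomorphisms through $g$, so that squares and inverses make sense. In an orthonormal frame, $\mathrm{Ric}(X,Y)=\sum_i\langle \mathrm{Rm}(e_i,X)Y,e_i\rangle$. Put

$$
\begin{aligned}
\mathcal Q(X,Y)&=\sum_{i,j,k}\langle \mathrm{Rm}(e_i,e_j)e_k,X\rangle\langle \mathrm{Rm}(e_i,e_j)e_k,Y\rangle,
& A&=-\Delta \mathrm{Ric}+2\,\mathrm{Ric}^2-\tfrac23\mathcal Q,\\
\mathcal S(X,Y)&=\sum_{i,j}\mathrm{Ric}(e_i,e_j)\langle \mathrm{Rm}(e_i,X)Y,e_j\rangle,
& D&=2\mathcal S-\tfrac23\mathcal Q.
\end{aligned}
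$$

**Theorem 1** (Gang [G, Theorem 1.1]). *Let $g_t$ be the Ricci flow starting at $g$. There are $T>0$ and $C<\infty$, depending on $(M,g)$, such that for every $g$-unit vector $v\in TM$ and every $0<t\le T$:*

(a) $\;|\tilde g_t(v,v)-g(v,v)+2t\,\mathrm{Ric}(v,v)-t^2A(v,v)|\le Ct^3$;

(b) $\;|\tilde g_t(v,v)-g_t(v,v)-t^2D(v,v)|\le Ct^3$;

(c) $\;d_{\mathrm{GH}}\big((M,d_{\tilde g_t}),(M,d_{g_t})\big)\le Ct^2$.

### Previous work

Gigli and Mantegazza [GM] found the first-order term $-2t\,\mathrm{Ric}$, in integrated and almost-everywhere form along geodesics. Sturm [S] obtained it pointwise.

To my knowledge, the only previous proof of Theorem 1 is Gang's. It constructs an approximation $f_0+tf_1$ to $\varphi$ and shows that the error has energy $O(t^3)$. This step uses:

- a Gaussian upper bound for $p_t$ [CLY] and a gradient bound for $\log p_t$ [Hs];
- the heat kernel parametrix with differentiated remainder estimates [Lu];
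- a parabolic rescaling of (1) in normal coordinates, with a separate tail estimate;
- a Poincaré inequality for the heat kernel measure.

A further computation then identifies $A$.

### What is new

We give a proof that needs none of the items in this list and no corrector $f_1$. They are replaced by the following sharp second-order form of the Bakry–Émery gradient estimate, which I have not found in the literature. Set

$$
H_t=g+2t\,\mathrm{Ric}+t^2\big(\Delta\mathrm{Ric}+2\,\mathrm{Ric}^2+\tfrac23\mathcal Q\big).
$$

**Proposition 2.** *There are $T>0$ and $C<\infty$, depending on $(M,g)$, such that for all $0<t\le T$, $x\in M$ and $\xi\in T_xM$:*

(i) *every $f\in C^\infty(M)$ with $\nabla P_tf(x)=\xi$ satisfies*
$$P_t(|\nabla f|^2)(x)\ge H_t(\xi,\xi)-Ct^3|\xi|^2;$$

(ii) *there is $f\in C^\infty(M)$ with $\nabla P_tf(x)=\xi$ and*
$$P_t(|\nabla f|^2)(x)\le H_t(\xi,\xi)+Ct^3|\xi|^2.$$

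The idea is to expand $P_t(|\nabla f|^2)$ in the derivatives of $P_tf$ rather than those of $f$. The top-order part of the remainder is then a square, so the expansion gives a lower bound for all $f$ at once. Theorem 1(a) is the Legendre transform of Proposition 2.

Several ingredients are borrowed, and all of them are derived again below. The variational formula (2) comes from the proof of [GM, Proposition 3.7]. Kong and Zhu [KZ, Proposition 2.1] combine it with the ordinary Bakry–Émery estimate to get $\tilde g_t\le g$ when $\mathrm{Ric}\ge0$. Semigroup interpolation and the iterated gradients $\Gamma_k$ come from Bakry–Émery [BE] and Ledoux [Le]. The time-weighted barrier in Step 3 is Bernstein's classical device. The test function in Step 4 is Gang's $f_0$, and for that function at its centre Lemma 3 reduces to an identity in [G, Lemma 6.2]. The passage from (a) to (b) and (c) is as in [G].

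### Standard facts used

**(F1) The heat equation.** $P_t$ preserves positivity and $P_t1=1$. If $f$ ranges over a bounded subset of $C^\infty(M)$, then $(t,y)\mapsto P_tf(y)$ ranges over a bounded subset of $C^\infty([0,1]\times M)$. (Indeed, $P_t$ commutes with $\Delta$ and contracts $L^2$, so it is bounded on each Sobolev space uniformly in $t$.)

**(F2) The Ricci identity** and its usual consequences [T, §2.1]. For a function $u$ and a tensor $U$,
$$
\Delta\nabla u-\nabla\Delta u=\mathrm{Ric}(\nabla u),\qquad
\Delta\nabla U-\nabla\Delta U=\mathrm{Rm}*\nabla U+\nabla\mathrm{Rm}*U.
$$
Here $*$ denotes a linear combination of metric contractions of the tensor product.

**(F3) Ricci flow** ([Ha]; [T, Proposition 2.5.3]), needed only for (b) and (c). The solution of $\partial_tg_t=-2\,\mathrm{Ric}_{g_t}$ with $g_0=g$ is smooth on $[0,T]\times M$ for some $T>0$, and
$$
\partial_t\mathrm{Ric}_{g_t}\big|_{t=0}=\Delta\mathrm{Ric}+2\mathcal S-2\,\mathrm{Ric}^2.
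$$

Throughout, the constants $C$, the constants in $O(\cdot)$, and the meaning of "small $t$" depend only on $(M,g)$. They never depend on $f$, on the point, or on the vector. The value of $C$ may change from line to line.

## 2. Proposition 2 implies Theorem 1

Multiplying the equation in (1) by $f\in C^\infty(M)$ and integrating by parts gives
$$P_t\langle\nabla\varphi,\nabla f\rangle(x)=\langle v,\nabla P_tf(x)\rangle.$$
Now expand the inequality $P_t(|\nabla\varphi-\nabla f|^2)(x)\ge0$, which is an equality for $f=\varphi$. This yields

$$
\tilde g_t(v,v)=\max_{f\in C^\infty(M)}\Big\{2\langle v,\nabla P_tf(x)\rangle-P_t(|\nabla f|^2)(x)\Big\}. \tag{2}
$$

For positive definite $B$ we have $\max_\xi\{2\langle v,\xi\rangle-B(\xi,\xi)\}=B^{-1}(v,v)$. The tensors $H_t\pm Ct^3g$ are positive definite for small $t$. So (2) and Proposition 2 give

$$
(H_t+Ct^3g)^{-1}\le\tilde g_t\le(H_t-Ct^3g)^{-1},
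$$

the left inequality by (ii) and the right one by (i). By the geometric series, both outer terms equal

$$
g-2t\,\mathrm{Ric}+t^2\Big(4\,\mathrm{Ric}^2-\big(\Delta\mathrm{Ric}+2\,\mathrm{Ric}^2+\tfrac23\mathcal Q\big)\Big)+O(t^3)
=g-2t\,\mathrm{Ric}+t^2A+O(t^3).
$$

This proves (a). By (F3) and Taylor's formula,

$$
g_t=g-2t\,\mathrm{Ric}-t^2\big(\Delta\mathrm{Ric}+2\mathcal S-2\,\mathrm{Ric}^2\big)+O(t^3),
$$

and subtracting proves (b).

For small $t$ we have $\frac12g\le g_t\le2g$, so (b) gives $(1-Ct^2)g_t\le\tilde g_t\le(1+Ct^2)g_t$. Comparing lengths of curves yields $\sup|d_{\tilde g_t}-d_{g_t}|\le Ct^2\operatorname{diam}(M,g)$. The identity correspondence then gives (c). ∎

## 3. Proof of Proposition 2

The term $\mathcal Q$ arises because curvature prevents $\nabla^3u$ from being symmetric. Let $\mathrm{Sym}$ denote the average over all permutations of the indices.

**Lemma 3.** *Every smooth function $u$ satisfies*
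$$
|\nabla^3u|^2=|\mathrm{Sym}\,\nabla^3u|^2+\tfrac13\mathcal Q(\nabla u,\nabla u).
$$

*Proof.* Write $u_{ijk}=(\nabla_{e_i}\nabla^2u)(e_j,e_k)$, which is symmetric in $j,k$, and let $(\alpha,\beta,\gamma)=(u_{ijk},u_{jki},u_{kij})$. Then $\alpha+\beta+\gamma=3(\mathrm{Sym}\,\nabla^3u)_{ijk}$. By the Ricci identity,
$$\alpha-\beta=u_{ijk}-u_{jik}=-\langle\mathrm{Rm}(e_i,e_j)e_k,\nabla u\rangle.$$
Hence $\sum_{i,j,k}(\alpha-\beta)^2=\mathcal Q(\nabla u,\nabla u)$. By cyclic relabelling, the same holds for $\beta-\gamma$ and $\gamma-\alpha$. Now sum
$$
3(\alpha^2+\beta^2+\gamma^2)=(\alpha+\beta+\gamma)^2+(\alpha-\beta)^2+(\beta-\gamma)^2+(\gamma-\alpha)^2
$$
over $i,j,k$ and divide by $9$. ∎

For the rest of this section, let $f\in C^\infty(M)$, $u=P_tf$ and $L=\Delta-\partial_t$, so that $Lu=0$. For any smooth function $F$ of time and space, $\frac{d}{ds}P_{t-s}F(s)=-P_{t-s}(LF)(s)$. Integrating gives Duhamel's formula

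$$
P_t\big(F(0)\big)=F(t)+\int_0^tP_{t-s}(LF)(s)\,ds. \tag{3}
$$

### Step 1. Iterating Bochner's formula

By (F2) and induction on $k$,

$$
L\nabla u=\mathrm{Ric}(\nabla u),\qquad L\nabla^ku=\sum_{j=1}^k\nabla^{k-j}\mathrm{Rm}*\nabla^ju. \tag{4}
$$

Let $q_k$ stand for any finite sum of scalar terms $a*\nabla^iu*\nabla^ju$ with $1\le i,j\le k$, where $a$ is built from $g$, $\mathrm{Rm}$ and the covariant derivatives of $\mathrm{Rm}$. The product rule
$$
L(U\otimes V)=LU\otimes V+U\otimes LV+2\sum_i\nabla_iU\otimes\nabla_iV
$$
and (4) show that

$$
\tfrac12L|\nabla^ku|^2=|\nabla^{k+1}u|^2+\langle L\nabla^ku,\nabla^ku\rangle=|\nabla^{k+1}u|^2+q_k,
\qquad Lq_k=q_{k+1}. \tag{5}
$$

Define $\Gamma_1=|\nabla u|^2$ and $\Gamma_{k+1}=\frac12L\Gamma_k$. The same rules give

$$
\begin{aligned}
\Gamma_2&=|\nabla^2u|^2+\mathrm{Ric}(\nabla u,\nabla u),\\
\Gamma_3&=|\nabla^3u|^2+\big(\tfrac12\Delta\mathrm{Ric}+\mathrm{Ric}^2\big)(\nabla u,\nabla u)+r,
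\end{aligned} \tag{6}
$$

where
$$
r=\langle L\nabla^2u,\nabla^2u\rangle+\sum_i\Big[2(\nabla_i\mathrm{Ric})(\nabla_i\nabla u,\nabla u)+\mathrm{Ric}(\nabla_i\nabla u,\nabla_i\nabla u)\Big].
$$
By (4), $r$ is of type $q_2$ and each of its terms contains a factor $\nabla^2u$. Hence

$$
|r|\le C\,|\nabla^2u|\,\big(|\nabla u|+|\nabla^2u|\big). \tag{7}
$$

We do not need to compute $\Gamma_4$. Put
$$N=|\nabla u|^2+|\nabla^2u|^2+|\nabla^3u|^2.$$
Both $\Gamma_3$ and $N$ have the form $|\nabla^3u|^2+q_2$. By (5), both $\Gamma_4$ and $\frac12LN$ therefore have the form $|\nabla^4u|^2+q_3$. Since $|q_3|\le CN$, there is a constant $c\ge1$, depending only on $(M,g)$, such that

$$
\Gamma_4\ge|\nabla^4u|^2-cN,\qquad LN\le2|\nabla^4u|^2+cN. \tag{8}
$$

### Step 2. The Taylor polynomial

Set
$$E=\Gamma_1+2t\,\Gamma_2+2t^2\,\Gamma_3.$$
Since $L\Gamma_k=2\Gamma_{k+1}$, the terms of $LE$ telescope:

$$
E(0)=|\nabla f|^2,\qquad
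LE=2\Gamma_2+(4t\Gamma_3-2\Gamma_2)+(4t^2\Gamma_4-4t\Gamma_3)=4t^2\,\Gamma_4. \tag{9}
$$

By (6) and Lemma 3,
$$
E=H_t(\nabla u,\nabla u)+2Z+2t^2r,\qquad\text{where}\quad Z=t|\nabla^2u|^2+t^2|\mathrm{Sym}\,\nabla^3u|^2\ge0.
$$
By (7) and Young's inequality, $2t^2|r|\le(\frac12+Ct)\,t|\nabla^2u|^2+Ct^3|\nabla u|^2$. Thus, for small $t$,

$$
Z-Ct^3|\nabla u|^2\;\le\;E-H_t(\nabla u,\nabla u)\;\le\;3Z+Ct^3|\nabla u|^2. \tag{10}
$$

### Step 3. Proof of (i)

Let $F=E-2ct^3N$, so that $F(0)=|\nabla f|^2$. By (9) and (8), for $0\le t\le1/c$,

$$
LF=4t^2\,\Gamma_4+6ct^2N-2ct^3LN\;\ge\;2t^2(1-ct)\big(2|\nabla^4u|^2+cN\big)\;\ge\;0.
$$

Since $P_{t-s}$ preserves positivity, (3) gives
$$P_t(|\nabla f|^2)\ge E-2ct^3N.$$
By Lemma 3 and $t\le1$, we have $t^3N\le tZ+Ct^3|\nabla u|^2$. Together with (10), this yields, for small $t$,

$$
P_t(|\nabla f|^2)\ge H_t(\nabla u,\nabla u)+(1-2ct)Z-Ct^3|\nabla u|^2.
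$$

For $t\le1/(2c)$ the middle term is nonnegative, and (i) follows.

### Step 4. Proof of (ii)

We choose $f$ so that $Z$ is negligible at $x$. Fix a smooth function $\chi$ on $[0,\infty)$ that equals $1$ near $0$ and has compact support in $[0,\operatorname{inj}(M,g))$. For $w\in T_xM$, let
$$
f_w(y)=\chi(d(x,y))\,\langle w,\exp_x^{-1}y\rangle,
$$
extended by zero, and take $u=P_tf_w$.

The function $f_w(y)$ is smooth in $(w,y)\in TM\times M$ and linear in $w\in T_xM$, and the unit tangent bundle is compact. By (F1), each space-time derivative of $u$ is therefore bounded on $[0,1]\times M$ by a constant times $|w|$, uniformly in $x$. In particular, $|\Gamma_4|\le C|w|^2$. Applying (3) to $E$ and using (9), we get

$$
P_t(|\nabla f_w|^2)\le E+Ct^3|w|^2\qquad(0<t\le1). \tag{11}
$$

For $z\in T_xM$ and $s$ near $0$ we have $f_w(\exp_x(sz))=s\langle w,z\rangle$. The $k$-th derivative of the left side at $s=0$ is $\nabla^kf_w(z,\dots,z)$. Hence, at $x$,
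$$\nabla f_w=w,\qquad\nabla^2f_w=0,\qquad\mathrm{Sym}\,\nabla^3f_w=0.$$
Since $|\partial_t\nabla^ku|\le C|w|$ for $k\le3$, it follows that at $(t,x)$

$$
|\nabla u-w|+|\nabla^2u|+|\mathrm{Sym}\,\nabla^3u|\le Ct|w|. \tag{12}
$$

Thus $Z(t,x)\le Ct^3|w|^2$, and (10) and (11) give, for small $t$,

$$
P_t(|\nabla f_w|^2)(x)\le H_t\big(\nabla P_tf_w(x),\nabla P_tf_w(x)\big)+Ct^3|w|^2. \tag{13}
$$

By (12), for small $t$ the linear map $w\mapsto\nabla P_tf_w(x)$ of $T_xM$ is within $\frac12$ of the identity in operator norm. So every $\xi\in T_xM$ equals $\nabla P_tf_w(x)$ for some $w$ with $|w|\le2|\xi|$. For this $w$, (13) is (ii).

This proves Proposition 2, and with it Theorem 1. ∎

**Remark.** The injectivity radius enters only in Step 4, and Steps 1–3 involve at most four derivatives of the curvature. The one-sided bound
$$
\tilde g_t\le g-2t\,\mathrm{Ric}+t^2A+Ct^3g\qquad(0<t\le T)
$$
therefore holds with $C$ and $T$ depending only on $n$ and on upper bounds for $|\nabla^j\mathrm{Rm}|$, $0\le j\le4$.
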